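\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\title{\textbf{Domain Wall Skyrmions in Holographic QCD:\\
A Global Energy Bound and the Onset of Localized Baryons}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when localized baryons first appear on the chiral soliton lattice (CSL) of the two-flavor Sakai--Sugimoto model. At leading order in large 't~Hooft coupling we prove a lower bound on the free energy of every static $SU(2)$ bulk field, with no ansatz, moduli approximation or derivative expansion. In an explicit region of the $(\mu_B,B)$ plane the bound is saturated only by the CSL, or by the vacuum below the CSL threshold. In the chiral limit, for $0<eB\le m_\rho^2$, the CSL is the ground state if and only if $\mu_B$ does not exceed the mass $M_0$ of a wrapped D4-brane. At fixed $eB<\frac23M_{\rm KK}^2$, a pion mass lowers this threshold by at most $O(m_\pi^4)$. For the physical ratio $m_\pi/M_{\rm KK}$ and $0.4\le eB/M_{\rm KK}^2\le0.5$, the threshold lies between $0.98M_0$ and $M_0$. These results replace the proposed criterion $\mu_B|B|\gtrsim\Lambda m_\pi f_\pi^2$. They also show that, in this model, the CSL survives beyond the skyrmion and pion-condensation lines of leading-order chiral perturbation theory. In the chiral limit we extend the bound to finite coupling.
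\end{abstract}

\section{Introduction}

Cold baryonic matter in a strong magnetic field is of interest for magnetars and for the phase diagram of QCD, and it lies beyond the reach of lattice simulations. The chiral anomaly gives one firm prediction about it. Neutral pion domain walls carry baryon number, and for $\mu_B\,eB>16\pi m_\pi f_\pi^2$ a stack of them, the CSL, has lower free energy than the vacuum \cite{SonSt,BY}.

What replaces the CSL at larger $\mu_B$ is less clear. In leading-order chiral perturbation theory (ChPT) it becomes unstable to charged pion condensation \cite{BY}, which leads to a three-dimensional crystal \cite{ES}. Eto, Nishimura and Nitta found, in a moduli approximation, that skyrmions bound to the walls appear before this instability, and they computed the boundary of this domain wall skyrmion phase \cite{ENN1,ENN2}. The same boundary holds for the fermionic skyrmions of later work \cite{Cop}. With a Skyrme term, the onset of skyrmions in the magnetized vacuum has been computed numerically \cite{ANQ}.

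The Sakai--Sugimoto model \cite{SS} describes walls, skyrmions and vector mesons by a single five-dimensional gauge field, in which baryons are instantons \cite{HSSY}. Its pion gradient phase was found in \cite{TS,BLL,RSS}, and an onset of baryons was obtained by treating them as smeared point sources \cite{BLL,PRS}. Amano, Eto, Nitta and Sasaki constructed the CSL with massive pions and identified it with dissolved D4-branes \cite{Amano1,Amano2}. Dengiz and Sakall{\i} \cite{DS} then proposed that undissolved D4-branes appear on the walls when
\begin{equation}\label{DScrit}
\mu_B|B|\gtrsim\Lambda\,m_\pi f_\pi^2 .
\end{equation}
They left $\Lambda$ undetermined and quoted a crossing at $\mu_B|B|\sim4.5$ from a schematic energy comparison.

These studies compare the CSL with chosen competitors or test it against small fluctuations. Such methods can show that the CSL has ceased to be the ground state, but they cannot exclude an earlier transition to some other configuration. That requires a lower bound on the free energy of all configurations, and to our knowledge no bound saturated by the CSL has been available.

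Our aim is to prove such a bound. We show that, at strong coupling, the CSL (or the vacuum) is the unique ground state whenever the elementary function $\Theta$ in Eq.~\eqref{Theta} is less than one. We also show that a small instanton lowers the free energy whenever $\mu_B$ exceeds $M_0=2\pi^3f_\pi^2/M_{\rm KK}$. The two statements fix the threshold exactly in the chiral limit and bracket it for massive pions. The value $M_0$ is what the point-source approximation suggests \cite{BLL}. The new result is that no skyrmion of any size or charge, and no meson condensate or crystal, comes earlier.

Section~\ref{s2} defines the variational problem. Section~\ref{s3} describes the CSL and inserts a localized D4-brane into it. Section~\ref{s4} proves the lower bound, Section~\ref{s5} derives the phase boundaries, and Section~\ref{s6} states what remains open.

\section{Holographic Setup}\label{s2}

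We use the Yang--Mills--Chern--Simons action of two antipodal D8-branes \cite{SS,HSSY}, with the Wilson-line quark mass term of \cite{mass}. We set $M_{\rm KK}=1$, write $B>0$ for $e|B|$, take $\mu_B\ge0$, and define
\begin{equation}
\kappa=\frac{\lambda N_c}{216\pi^3},\qquad f_\pi^2=\frac{4\kappa}{\pi},\qquad
M_0=8\pi^2\kappa,\qquad \nu=\frac{\mu_B}{M_0},\qquad \ell=\frac{2\lambda}{27\pi}.
\end{equation}
In the coordinate $u=\arctan z\in[-\frac\pi2,\frac\pi2]$ the geometry enters only through
\begin{equation}
H(u)=(\cos u)^{-4/3}\ge1 .
\end{equation}
The lowest Dirichlet eigenvalue of $-\psi''=m^2H\psi$ is $m_\rho^2\simeq0.669>\frac23$ \cite{SS}. Its eigenfunction $\psi_\rho$ is even, positive and concave.

As in \cite{Amano1}, the magnetic field is external and is embedded along $\tau^3/2$. We keep the spatial $SU(2)$ gauge field and the time component of the $U(1)$ field. For static configurations the other components are not sourced, and we set them to zero. Regarding $A_M$ as a vector in isospin space, we write
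\begin{equation}
F_{MN}=\partial_MA_N-\partial_NA_M+A_M\times A_N,\qquad
\cB_i=\tfrac12\epsilon_{ijk}F_{jk},\qquad \cE_i=F_{iu}.
\end{equation}
The baryon number is the D4-brane charge $N_B=\frac1{8\pi^2}\int d^3x\,du\;\cE_i\cdot\cB_i$. The pion field is
\begin{equation}
U=\mathrm P\exp\Big(\frac i2\int du\,A_u\cdot\tau\Big)=\phi_0+i\phi_a\tau^a,\qquad
\phi=\phi_0+i\phi_3=re^{i\theta},\qquad \chi=\phi_1+i\phi_2 ,
\end{equation}
so that $\chi$ is the charged pion and $r^2+|\chi|^2=1$.

At $u=\pm\frac\pi2$ we require $A_i=\bar A_ie_3$, where $\partial_1\bar A_2-\partial_2\bar A_1=B$ and $\bar A_3=0$. Space is an arbitrary periodic box of volume $V$ with quantized flux. A field is \emph{admissible} if it is smooth up to the boundary and periodic up to gauge transformations that agree at both ends with those of $\bar A$. Its instanton number is unrestricted. By a ground state we mean a minimizer of the free energy per volume among admissible fields in all such boxes.

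Write the $U(1)$ potential as a local chemical potential $M_0\,n(x,u)$, with $n=\nu$ at the boundary. In the normalization of \cite{HSSY} this means $\hat A_0=\ell n$. The Chern--Simons term couples $n$ to the baryon density, and Gauss's law maximizes over $n$. The free energy is therefore
\begin{align}
\Omega_\lambda[A]&=\frac\kappa2\,\sup_n\Big\{\cF[A;n]-\ell^2\!\int d^3x\,du\,\big(H|\nabla n|^2+(\partial_un)^2\big)\Big\},\label{Om}\\
\cF[A;n]&=\int d^3x\,du\,\Big[\sum_{i=1}^3\big(H|\cB_i|^2+|\cE_i|^2-2n\,\cE_i\cdot\cB_i\big)-HB^2\Big]
+\frac{8m_\pi^2}{\pi}\int d^3x\,(1-r\cos\theta),\label{F}
\end{align}
where the energy of the external field has been subtracted. At fixed $A$, $\nu$, $B$ and $m_\pi$, the supremum exceeds $\cF[A;\nu]$ by a nonnegative Coulomb term of order $\lambda^{-2}$. The strong-coupling free energy is thus $\Omega=\frac\kappa2\cF[A;\nu]$. We work with $\Omega$ unless finite $\lambda$ is mentioned.

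\section{Domain Wall Skyrmions in Holography}\label{s3}

We first put the known CSL \cite{BY,Amano1} in a form suited to the proof. For $A_i=\bar A_ie_3$ and $A_u=\frac2\pi\theta(x^3)e_3$, Eq.~\eqref{F} becomes
\begin{equation}\label{SG}
\cF=\frac4\pi\int d^3x\,\big[\theta'^2-2p\,\theta'+2m_\pi^2(1-\cos\theta)\big],\qquad p=\frac{\pi\nu B}{2}.
\end{equation}
For $\alpha\ge\beta\ge0$ let
\begin{equation}
v(\theta)=|\alpha-\beta e^{i\theta}|=\sqrt{c^2+2\alpha\beta(1-\cos\theta)},\qquad c=\alpha-\beta ,
\end{equation}
and let $\langle\cdot\rangle$ denote the average over $\theta$. If $p\ge4m_\pi/\pi$, we fix $\alpha,\beta$ by $\alpha\beta=m_\pi^2$ and $\langle v\rangle=p$. This is possible because $\langle v\rangle$ increases without bound from $4m_\pi/\pi$ as $c$ increases from zero. If $p<4m_\pi/\pi$, we take $\alpha=\beta=\pi p/4$. In both cases $\alpha\beta\le m_\pi^2$ and $\langle v\rangle=p$, so the functions
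\begin{equation}
g(\theta)=v(\theta)-p,\qquad s(\theta)=\int_0^\theta g
\end{equation}
are periodic.

For $c>0$ the integrand of \eqref{SG} equals $(\theta'-v)^2+2\partial_3s-c^2$. The CSL is the solution of $\theta'=v(\theta)$, and its walls are centered at $\theta=\pi$. We call the CSL for $c>0$, and the vacuum $\theta=0$ for $c=0$, the \emph{reference state}. It has
\begin{equation}\label{ref}
\cF/V=-4c^2/\pi .
\end{equation}
The condition $c>0$ is the familiar $\mu_BB>16\pi m_\pi f_\pi^2$. We write it as $\nu B>B_0$ and define
\begin{equation}
B_0=\frac{8m_\pi}{\pi^2},\qquad \varepsilon=\min\Big\{\nu B,\ \frac{B_0^2}{\nu B}\Big\}\le B_0 ,
\end{equation}
with $\varepsilon=0$ at $\nu=0$. The number $\varepsilon$ controls the modulation of the lattice:
\begin{equation}\label{gs}
g^2+s^2\le\Big(\frac{\pi\varepsilon}2\Big)^2,\qquad
g^2+\Big(\frac{dg}{d\theta}\Big)^2\le\frac53\Big(\frac{\pi\varepsilon}2\Big)^2 .
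\end{equation}

To prove \eqref{gs}, note that at fixed $\alpha$ the average $\langle v\rangle$ is convex in $\beta$, with value $\alpha$ at $\beta=0$ and $4\alpha/\pi$ at $\beta=\alpha$. Hence $p\le\alpha+(\frac4\pi-1)\beta\le\frac4\pi\alpha$. Inserting either $\beta=m_\pi^2/\alpha$ or $\beta=\pi p/4$ gives
\[
p-c\le\frac{4\beta}{\pi}\le\frac{\pi\varepsilon}{2}.
\]
The nonconstant Taylor coefficients of $\sqrt{1-x}$ are negative, and powers of $\cos\theta$ have nonnegative Fourier coefficients. Therefore $g=-\sum_{k\ge1}g_k\cos k\theta$ with $g_k\ge0$, and
\[
|g+is|\le\sum_k g_k\,\Big|\cos k\theta+\frac ik\sin k\theta\Big|\le\sum_kg_k=-g(0)=p-c .
\]
This is the first inequality. The second follows from $|dg/d\theta|\le\beta$ and $1+\pi^2/16<\frac53$.

We now insert an undissolved D4-brane by the standard gluing construction \cite{Taubes}. Choose any point on $u=0$, on a wall or not, and let $X$ be the four-dimensional displacement from it. Near this point take a gauge in which the reference field is $A^{\rm ref}=O(|X|)$. Let $A^{\rm I}$ be the flat BPST instanton with $\cE_i=\cB_i$ and size $\rho=\delta^2$, in singular gauge. Let $\zeta(|X|/\delta)$ be a cutoff equal to $1$ for $|X|\le\delta$ and to $0$ for $|X|\ge2\delta$, and set
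\[
A=\zeta A^{\rm I}+(1-\zeta)A^{\rm ref}.
\]
In the shell $\delta\le|X|\le2\delta$ both potentials are $O(\delta)$ and $F=O(1)$, so the shell contributes $O(\delta^4)$ to $\cF$. The inner ball has $H=1+O(\delta^2)$ and carries charge $1-O(\delta^4)$. The field $U$ changes only in a volume $O(\delta^3)$. Thus
\begin{equation}\label{upper}
\Omega[A]-\Omega[A^{\rm ref}]=M_0\big[1-\nu+O(\delta^2)\big].
\end{equation}

The position of the instanton matters at the next order in $1/\lambda$. This paragraph is a perturbative collective-coordinate calculation, and none of our bounds depends on it. An instanton of size $\rho$ has energy $M_0[1+\rho^2/6+4/(5\ell^2\rho^2)]$ \cite{HSSY}. A slowly varying background adds the dipole energy $\frac12M_0\rho^2O^{ai}(\cB^a_i-\cE^a_i)$, where $O\in SO(3)$ is the orientation \cite{CDG}. On the CSL at $\nu=1$ the only nonzero component is $\cB_3-\cE_3=-\frac2\pi g\,e_3$. Minimizing over $O$ and $\rho$ gives, for $B_0<\frac13$,
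\begin{equation}\label{NLO}
M(\theta)\simeq M_0+N_c\sqrt{\frac2{15}\Big(1-\frac6\pi|g(\theta)|\Big)} .
\end{equation}
For $m_\pi>0$ the triangle inequality gives $p>\alpha$, so $|g(0)|-|g(\pi)|=2(p-\alpha)>0$. At this order a wall is a local minimum of the energy of one baryon, but the point midway between two walls is lower.

The result of this section that we use below is Eq.~\eqref{upper}. For $\mu_B>M_0$, and for any $B$ and $m_\pi$, one localized D4-brane lowers the free energy of the reference state.

\section{Energy Considerations and Stability}\label{s4}

We turn to the lower bound. The usual Bogomolny argument \cite{Bog} is not sufficient, because the CSL is not self-dual. We instead subtract a total derivative built from $U$ and complete squares that vanish on the CSL. The remaining terms are then controlled by inequalities in $u$. Let $0\le\nu<1$ and define
\begin{equation}
P(u)=1-\frac{\nu^2}{H},\qquad
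R=\frac{\pi}{2\sqrt{(1-\nu^2)(1-\nu^2/3)}},\qquad
B_*(\nu)=\min\Big\{1,\ \frac{2-0.7\nu^2}{3-2\nu^2}\Big\}.
\end{equation}
The function $B_*$ increases from $\frac23$ to $1$.

\paragraph{Inequalities in the holographic direction.}
Let $\psi$ be a vector-valued function on $[0,\frac\pi2]$ with $\psi(\frac\pi2)=0$, and put $K[\psi]=\int P|\psi'|^2du$. We claim that
\begin{subequations}
\begin{gather}
B_*\int HP|\psi|^2\le K,\label{Ia}\\
(1-0.9\nu^2)\int|\psi|^2\le K,\label{Ib}\\
\int\frac{du}{P}\le R,\qquad |\psi(0)|^2\le RK,\label{Ic}\\
\frac53\nu^2\Big(\int|\psi|\Big)^2\le RK .\label{Id}
\end{gather}
\end{subequations}

For \eqref{Ia} we use Jacobi's substitution. If $\omega(0)=0$ and $\omega|\psi|^2\to0$ at $\frac\pi2$, then expanding $\int P|\psi'+\omega\psi/P|^2\ge0$ gives
\begin{equation}\label{ric}
\int P|\psi'|^2\ge\int\Big(\omega'-\frac{\omega^2}{P}\Big)|\psi|^2 .
\end{equation}
Apply this first with the weight $P_1=1-1/H=1-y^2$, where $y=\cos^{2/3}u$, and with $\omega=(1-y)\tan u$. From $y'=-\frac23y\tan u$ and $\tan^2u=y^{-3}-1$ we find
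\[
\frac{\omega'-\omega^2/P_1}{H-1}=\frac{5+4y+7y^2+2y^3}{3(1+y)^2}
=1.3+\frac{2y(y-\frac12)^2+(5.1y^2-4.3y+1.1)}{3(1+y)^2}>1.3 ,
\]
since the quadratic has negative discriminant. Set $I_0=\int|\psi|^2$ and $I_1=\int(H-1)|\psi|^2$. We have shown
\begin{equation}\label{K1}
\int P_1|\psi'|^2\ge1.3\,I_1 .
\end{equation}
Extending $\psi$ evenly to $[-\frac\pi2,\frac\pi2]$ gives $\int|\psi'|^2\ge I_0$ and $\int|\psi'|^2\ge m_\rho^2(I_0+I_1)\ge\frac23(I_0+I_1)$. We combine these with weights $3B_*-2$ and $3-3B_*$ to get $\int|\psi'|^2\ge B_*I_0+2(1-B_*)I_1$. Since $P=1-\nu^2+\nu^2P_1$ and $\int HP|\psi|^2=(1-\nu^2)I_0+I_1$, it follows that
\[
K-B_*\int HP|\psi|^2\ge\big[2-0.7\nu^2-B_*(3-2\nu^2)\big]I_1\ge0 .
\]
This proves \eqref{Ia}. We also record a variant. For any nonnegative, nondecreasing weight $P$, the choice $\omega=-P\psi_\rho'/\psi_\rho$ gives $\omega'-\omega^2/P=m_\rho^2HP-P'\psi_\rho'/\psi_\rho\ge m_\rho^2HP$. Hence
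\begin{equation}\label{Irho}
m_\rho^2\int HP|\psi|^2\le K .
\end{equation}

The product formula for the cosine gives $1/H\le\cos u\le1-4u^2/\pi^2$, so
\begin{equation}\label{Plow}
P\ge1-\nu^2+\frac{4\nu^2u^2}{\pi^2}\ge\frac{4\nu u}{\pi}\sqrt{1-\nu^2}.
\end{equation}
With Hardy's inequality $I_0\le4\int u^2|\psi'|^2$ this yields $K\ge(1-\nu^2+\nu^2/\pi^2)I_0$, which implies \eqref{Ib}. Next, $1/H=(1-\sin^2u)^{2/3}\le1-\frac23\sin^2u$, and the integral of $(1-\nu^2+\frac23\nu^2\sin^2u)^{-1}$ equals $R$. Together with the Cauchy--Schwarz inequality this gives \eqref{Ic}. Finally $\int|\psi|\le\int u|\psi'|$, so $(\int|\psi|)^2\le K\int u^2/P$. By \eqref{Plow},
\[
\frac53\nu^2\int\frac{u^2}{P}\le\frac53\,\frac{\pi^3\nu}{32\sqrt{1-\nu^2}}
=\frac{5\pi^2}{48}\,\nu\sqrt{1-\nu^2/3}\;R<0.85R ,
\]
which proves \eqref{Id}.

\paragraph{Gauge fixing.}
Let $A$ be any admissible field. On each half $\pm u\ge0$ choose the gauge $A_u=0$, by a transformation that is trivial at the corresponding boundary. Then
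\[
A_i^\pm=\bar A_ie_3+a_i^\pm,\qquad a_i^\pm(x,\pm\tfrac\pi2)=0,\qquad \cE_i^\pm=-\partial_ua_i^\pm .
\]
The two gauges are related at $u=0$ by $U$. Define $L_i$ by $(D_iU)U^{-1}=iL_i\cdot\tau$, where $D_i$ contains only the external field. The matching condition is
\begin{equation}\label{match}
2L_i=a_i^+(0)-\mathrm{Ad}_U\,a_i^-(0)
=\int_0^{\pi/2}\cE_i^+du+\mathrm{Ad}_U\int_{-\pi/2}^0\cE_i^-du ,
\end{equation}
and $|L_i|^2=|\partial_i\phi|^2+|D_i\chi|^2$.

We write $\parallel$ and $\perp$ for isospin components along and orthogonal to $e_3$. A subscript $T$ refers to the spatial directions $1,2$, and $a=(a_1,a_2)$. On each half,
\begin{equation}\label{h}
\cB_3=Be_3+h,\qquad h^\parallel=\partial_1a_2^\parallel-\partial_2a_1^\parallel+e_3\cdot(a_1\times a_2).
\end{equation}
The transition functions of the box are now independent of $u$. They are therefore rotations about $e_3$, and $a^\parallel$ is periodic. Since $\chi$ has unit charge, it obeys the lowest-Landau-level bound
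\begin{equation}\label{LLL}
\int d^3x\,|D_T\chi|^2\ge B\int d^3x\,|\chi|^2 .
\end{equation}

\paragraph{A total derivative.}
We extend $s(\theta)$ to all of $SU(2)$ by $S(U)=r\,s(\theta)$. Define $u$-independent isovectors $\gamma^\pm(x)$ by
\[
\gamma^+\!\cdot\xi=\frac2\pi\frac{d}{dt}S(e^{it\xi\cdot\tau}U)\Big|_{t=0},\qquad
\gamma^-\!\cdot\xi=\frac2\pi\frac{d}{dt}S(Ue^{it\xi\cdot\tau})\Big|_{t=0},
\]
and set $\gamma^\pm=0$ where $r=0$. Then $\gamma^+=\mathrm{Ad}_U\gamma^-$. The function $S$ is Lipschitz, and $\partial_3S=\frac\pi2\gamma^+\!\cdot L_3$ almost everywhere. By \eqref{match} and periodicity,
\begin{equation}\label{null}
\sum_\pm\int d^3x\,du\;\gamma^\pm\!\cdot\cE_3^\pm=\frac4\pi\int d^3x\,\partial_3S=0 .
\end{equation}
Multiplying $U$ on either side by $e^{it\tau^3}$ shifts $\theta$ by $t$, so $\gamma^\parallel=\frac2\pi rg$ on both halves. On the unit three-sphere $|\nabla S|^2=g^2+(1-r^2)s^2$, so $|\gamma^\perp|^2=\frac4{\pi^2}(1-r^2)(g^2+s^2)$. As a function of $\phi$, the product $rg$ has squared gradient $g^2+(dg/d\theta)^2$. Equation~\eqref{gs} therefore gives
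\begin{equation}\label{gam}
|\gamma^\parallel|\le\varepsilon,\qquad |\gamma^\perp|\le\varepsilon|\chi|,\qquad
|\nabla_T\gamma^\parallel|^2\le\tfrac53\varepsilon^2|\nabla_T\phi|^2 .
\end{equation}

\paragraph{Completing the squares.}
By \eqref{null} we may add $-2\gamma\cdot\cE_3$ to the integrand of $\cF[A;\nu]$. For $j=1,2$,
\begin{equation}\label{sq12}
H|\cB_j|^2+|\cE_j|^2-2\nu\,\cE_j\cdot\cB_j=H\big|\cB_j-\nu\cE_j/H\big|^2+P|\cE_j|^2 .
\end{equation}
For the third direction,
\begin{align}
&H|\cB_3|^2-HB^2+|\cE_3|^2-2(\nu\cB_3+\gamma)\cdot\cE_3\nonumber\\
&\qquad=|\cE_3-\nu\cB_3-\gamma|^2-|\nu Be_3+\gamma|^2+HP\big(|h|^2+2Bh^\parallel\big)-2\nu\gamma\cdot h\nonumber\\
&\qquad\ge-(\nu B+\gamma^\parallel)^2-\frac{|\gamma^\perp|^2}{P}+2\big(HPB-\nu\gamma^\parallel\big)h^\parallel .\label{sq3}
\end{align}
In the last step we dropped the first square and $HP(h^\parallel)^2$, and minimized over $h^\perp$.

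Integrate the first term of \eqref{sq3} over both halves and add the mass term. Since $m_\pi^2\ge\alpha\beta$, the sum is at least
\begin{equation}\label{conc}
\frac4\pi\big[-(p+rg)^2+2\alpha\beta(1-r\cos\theta)\big]\ge-\frac4\pi c^2 .
\end{equation}
To see the inequality, note that the bracket is concave in $r\in[0,1]$. At $r=1$ it equals $-c^2$. At $r=0$ it equals $2\alpha\beta-p^2$, which is at least $-c^2$ because $p^2=\langle v\rangle^2\le\langle v^2\rangle=c^2+2\alpha\beta$. The right side of \eqref{conc} is exactly the reference value \eqref{ref}.

\paragraph{The remaining terms.}
Work on one half, and let $K^\parallel=K[a^\parallel]$ and $K^\perp=K[a^\perp]$ at each $x$. The term $P|\cE_j|^2$ in \eqref{sq12} supplies $K^\parallel+K^\perp$. It has to compensate three contributions from \eqref{sq3}.

First, \eqref{gam}, \eqref{Ic} and \eqref{LLL} give
\begin{equation}\label{e1}
\int d^3x\,du\,\frac{|\gamma^\perp|^2}{P}\le\frac{R\varepsilon^2}{B}\int d^3x\,|D_T\chi|^2 .
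\end{equation}
Second, the commutator in \eqref{h} obeys $2|e_3\cdot(a_1\times a_2)|\le|a^\perp|^2$. By \eqref{Ia} and \eqref{Ib}, its contribution at each $x$ is bounded in magnitude by
\begin{equation}\label{e2}
\int du\,(HPB+\nu\varepsilon)|a^\perp|^2\le\eta K^\perp,\qquad
\eta=\frac B{B_*}+\frac{\nu\varepsilon}{1-0.9\nu^2}.
\end{equation}
Third, we integrate the curl in \eqref{h} by parts. The coefficient $HPB$ is independent of $x$ and drops out. By \eqref{gam} and \eqref{Id}, what is left is bounded at each $x$ by
\begin{equation}\label{e3}
2\nu|\nabla_T\gamma^\parallel|\int du\,|a^\parallel|
\le2\varepsilon|\nabla_T\phi|\sqrt{RK^\parallel}
\le BK^\parallel+\frac{R\varepsilon^2}{B}|\nabla_T\phi|^2 .
\end{equation}
Note that $B\le\eta$, because $B_*\le1$. Let
\[
\mathcal K(x)=\sum_\pm(K^\parallel+K^\perp)=\int_{-\pi/2}^{\pi/2}du\,P\big(|\cE_1|^2+|\cE_2|^2\big).
\]
Adding the two halves, we obtain
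\[
\cF[A;\nu]+\frac4\pi c^2V\ge\int d^3x\,\Big[(1-\eta)\mathcal K-\frac{2R\varepsilon^2}{B}|L_T|^2\Big].
\]
Finally, \eqref{match} and \eqref{Ic} give $2|L_T|^2\le|a^+(0)|^2+|a^-(0)|^2\le R\mathcal K$.

\paragraph{The bound.}
We have proved that, for $0\le\nu<1$, every admissible field satisfies
\begin{equation}\label{main}
\boxed{\ \Omega[A]\ \ge\ -\tfrac12f_\pi^2c^2\,V+\frac\kappa2(1-\Theta)\int d^3x\,du\;P\big(|\cE_1|^2+|\cE_2|^2\big)\ }
\end{equation}
where
\begin{equation}\label{Theta}
\Theta=\frac{B}{B_*(\nu)}+\frac{\nu\varepsilon}{1-0.9\nu^2}
+\frac{\pi^2\varepsilon^2}{4B(1-\nu^2)(1-\nu^2/3)} .
\end{equation}
The first term on the right of \eqref{main} is the free energy of the reference state, which is therefore a ground state whenever $\Theta\le1$.

If $\Theta<1$, any ground state has $\cE_1=\cE_2=0$. Then $a$, $h$ and $L_T$ vanish, so $\chi=0$ by \eqref{LLL} and $\theta$ depends only on $x^3$. The discarded squares must also vanish, which gives $\cB_1=\cB_2=0$ and $\cE_3=\frac2\pi v(\theta)e_3$. By \eqref{match}, $\theta'=v(\theta)$. Thus \emph{for $\Theta<1$ the reference state is the only ground state, up to symmetries.}

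In the chiral limit $\gamma=0$, and of the three estimates only \eqref{e2} is needed. The value $\nu=1$ is then allowed. By \eqref{Irho} and \eqref{K1}, the same conclusions hold with
\begin{equation}\label{chiral}
\Theta=\frac{B}{\max\{m_\rho^2,B_*(\nu)\}}\quad(0\le\nu\le1),
\qquad\text{or with}\qquad \Theta=\frac{B}{1.3}\quad(\nu=1).
\end{equation}

\section{Phase Diagram and Transitions}\label{s5}

Let $\mu_c(B)$ be the infimum of the chemical potentials at which some admissible field has lower free energy density than the reference state. Equation~\eqref{upper} gives $\mu_c\le M_0$. Combining this with \eqref{chiral}, we obtain the exact threshold
\begin{equation}\label{exact}
\mu_c=M_0=\frac{2\pi^3f_\pi^2}{M_{\rm KK}}\qquad(m_\pi=0,\quad 0<B\le m_\rho^2).
\end{equation}

Now fix $0<B<\frac23$ and let $m_\pi\to0$. Since $\varepsilon\le B_0$, the second term of \eqref{Theta} tends to zero uniformly in $\nu$, and so does the third away from $\nu=1$. Near $\nu=1$ we have $B_*=1$, and the third term behaves as $3\pi^2B_0^4/[16B^3(1-\nu)]$. Hence
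\begin{equation}\label{asym}
0\le1-\frac{\mu_c}{M_0}\le\frac{3\pi^2B_0^4}{16B^3(1-B)}\,\big(1+o(1)\big)=O(m_\pi^4).
\end{equation}
It follows that no constant $\Lambda$ makes \eqref{DScrit} the skyrmion threshold, since that criterion would give $\mu_c\to0$ as $m_\pi\to0$. The product $\mu_BB$ governs only the transition from the vacuum to the CSL, with $\Lambda=16\pi$.

The bound is also effective at $m_\pi=140$~MeV and $M_{\rm KK}=949$~MeV, where $B_0<0.12$. For $\nu\le0.7$ we use $\varepsilon^2/B\le\nu\varepsilon=\min\{\nu^2B,B_0^2/B\}$. For $\nu\ge0.7$ we use $\varepsilon\le B_0^2/(\nu B)$ and the fact that $\nu^2(1-\nu^2)(1-\nu^2/3)$ decreases there. This gives:
\begin{center}
\begin{tabular}{lll}
\hline
Range of $\nu$ & Upper bound on $\Theta$ & $\Theta<1$ for\\
\hline
$[0,\,0.7]$ & $1.5B+7.6\min\{0.49B,\ 0.0144/B\}$ & $0<B\le0.5$\\
$[0.7,\,0.9]$ & $1.22B+0.054/B+0.0046/B^3$ & $0.22\le B\le0.7$\\
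$[0.9,\,0.95]$ & $B+0.077/B+0.0084/B^3$ & $0.28\le B\le0.9$\\
$[0.95,\,0.98]$ & $B+0.107/B+0.020/B^3$ & $0.4\le B\le0.8$\\
\hline
\end{tabular}
\end{center}
By convexity, the last column needs to be checked only at the endpoints. In the first row one uses the first entry of the minimum for $B\le0.18$ and the second for $B\ge0.18$. For $B\le0.5$ we conclude that
\begin{equation}\label{phys}
1\ge\frac{\mu_c}{M_0}\ge
\begin{cases}0.70,& B>0,\\ 0.90,& B\ge0.22,\\ 0.95,& B\ge0.28,\\ 0.98,& B\ge0.40.\end{cases}
\end{equation}

An upper limit on $B$ is necessary, because charged vector mesons condense \cite{NO,CDV}. Take $m_\pi=0$ and write the CSL in the gauge $A_u=0$, $A_3=-\nu Bu\,e_3$. Add an $x^3$-independent charged perturbation $W_j=a_j^1+ia_j^2$ with $W_2=-iW_1$, where $W_1$ is a lowest-Landau-level wave function times a profile $\psi(u)$ that vanishes at both ends. Then $N_B$ is unchanged, $h^\perp=0$ and $h^\parallel=-\frac12|a|^2$. The second variation of $\Omega$ is a positive multiple of
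\begin{equation}
\int du\,\big[\psi'^2+H(\nu^2B^2u^2-B)\psi^2\big].
\end{equation}
For $\psi=\psi_\rho$ this is negative at small $\nu$ whenever $B>m_\rho^2$, so the range of $B$ in \eqref{exact} is optimal. For $m_\rho^2<B<1$, however, \eqref{chiral} shows that the CSL becomes the ground state once $B_*(\nu)>B$, and remains so up to $\nu=1$. The baryon chemical potential therefore removes the vector meson condensate.

The bound is close to sharp at moderate $\nu$ as well. For $\psi=\cos u$ the integrals are $\int\cos^{2/3}u\,du=\sqrt\pi\,\Gamma(\frac56)/\Gamma(\frac43)$ and its second moment, which is smaller by the factor $\frac12(\ln\Gamma)''(\frac43)$. The CSL is thus unstable if $B>0.702+0.548\nu^2B^2$. At $\nu=\frac12$ it is the ground state up to $B=0.73$ and is unstable at $B=0.79$.

In the chiral limit the proof extends to finite coupling. Let $\sigma=B/\ell$ and consider the Abelian solution of \cite{TS,RSS},
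\[
\bar n(u)=\nu\,\frac{\cosh\sigma u}{\cosh(\pi\sigma/2)},\qquad \cB_3=Be_3,\qquad \cE_3=\bar nBe_3 .
\]
It obeys Gauss's law $\ell^2\bar n''=\cE_3\cdot\cB_3$. By concavity in $n$, the supremum in \eqref{Om} is attained at $\bar n$ for this field. For any other field, inserting $\bar n$ gives a lower bound on $\Omega_\lambda$. It is therefore enough to show that the Abelian field minimizes $\cF[A;\bar n]$. The pointwise relations \eqref{sq12} and \eqref{sq3} hold with $\gamma=0$, $\nu\to\bar n(u)$ and $P=1-\bar n^2/H$. They give
\[
\cF[A;\bar n]\ge-B^2V\!\int\bar n^2du+\sum_\pm\int d^3x\,du\;P\big(|\partial_ua|^2-BH|a^\perp|^2\big),
\]
and the first term is the Abelian value. For $\sigma^2\le\frac23$ and $u\ge0$ we have $\partial_u\ln(\bar n^2/H)=2\sigma\tanh\sigma u-\frac43\tan u\le0$. So $P$ is nondecreasing, and it is nonnegative if $\bar n(0)\le1$. By \eqref{Irho}, the massless CSL is a ground state of $\Omega_\lambda$ whenever
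\begin{equation}\label{finite}
B\le\min\Big\{m_\rho^2,\ \sqrt{\tfrac23}\,\frac{2\lambda}{27\pi}\Big\},\qquad
\mu_B\le M_0\cosh\frac{27\pi^2B}{4\lambda}.
\end{equation}
The condition $\bar n(0)=1$ is the onset criterion for smeared point-like baryons \cite{BLL,PRS}. Equation~\eqref{finite} turns it into a lower bound on the onset of every competing configuration.

We finally compare with leading-order ChPT. There the domain wall skyrmion phase begins at \cite{ENN2,Cop}
\begin{equation}
\mu_B=\frac{16\pi f_\pi^2}{3m_\pi}\,\frac{(2-k^2)\mathbf E(k)-2(1-k^2)\mathbf K(k)}{k^3},\qquad
\frac{\mathbf E(k)}{k}=\frac{\nu B}{B_0},
\end{equation}
where $\mathbf E$ and $\mathbf K$ are complete elliptic integrals. The elliptic numerator behaves as $3\pi k^4/16$ at small $k$, so in the chiral limit this line is $\nu^2B=2/\pi^2$. The pion instability of \cite{BY} lies at $\nu^2B=4/\pi^2$. At $B=0.5$ the two lines give $\mu_B\simeq0.64M_0$ and $0.90M_0$, whereas the CSL is in fact the unique ground state up to $M_0$. For $B<2/\pi^2$ both lines lie above $M_0$, where small instantons have already appeared. This does not contradict ChPT as an effective theory. In the first case $B$ is comparable to $m_\rho^2$, and in the second the relevant solitons are smaller than its cutoff length.

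In summary, at strong coupling the ground state in the region $\Theta<1$ is the vacuum for $\mu_BB\le16\pi m_\pi f_\pi^2$ and the CSL otherwise. Localized baryons lower the free energy for all $\mu_B>M_0$. In the field ranges of \eqref{asym} and \eqref{phys}, a domain wall skyrmion phase below $M_0$ can occupy only the strip that those bounds leave open. This strip closes in the chiral limit.

\section{Conclusion}\label{s6}

We proved the free-energy bound \eqref{main} for arbitrary static $SU(2)$ fields in the Sakai--Sugimoto model. Together with the instanton construction \eqref{upper}, it replaces the criterion \eqref{DScrit} by the exact threshold \eqref{exact} in the chiral limit, and by the two-sided bounds \eqref{asym} and \eqref{phys} for massive pions.

The results concern the classical Yang--Mills--Chern--Simons theory in the sector defined in Section~\ref{s2}. They omit the $\eta$ meson, dynamical photons and higher Dirac--Born--Infeld terms. Apart from \eqref{finite}, the bounds hold at leading order in large $\lambda$. At the commonly fitted value $\lambda\simeq17$ the correction to the baryon mass in \eqref{NLO} is large, so \eqref{phys} is not a percent-level prediction for real QCD.

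Three questions remain open. First, we have not proved that $\mu_c=M_0$ exactly for $m_\pi>0$. The obstacle is that the constant $R$ in \eqref{Ic} diverges as $\nu\to1$. Second, a finite-coupling bound for massive pions must control the modulated Coulomb field of the lattice. Third, we have not determined the phase above $M_0$. Equation~\eqref{NLO} suggests that its first baryons sit between the walls, but settling this requires the interactions among the instantons.

\section*{Data and Code Availability}

The work is analytic, and no data or code were produced.

\end{document}
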